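\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[top=3cm,right=3cm,left=2.5cm,bottom=3cm]{geometry}

\title{The Master Ward Identity for general quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\Dl}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\del}{\partial}
\newcommand{\ox}{\otimes}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\nS}{\mathbf{S}}
\newcommand{\fg}{\mathfrak{g}}
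\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfJ}{\mathsf{J}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ob}{Ob}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
The Master Ward Identity (MWI) is usually proved for perturbations of free
fields. We replace the free field by an arbitrary Haag--Kastler theory in
three or more dimensions which satisfies Bostelmann's microscopic phase space
condition. This theory need not have a Lagrangian or a small coupling
constant. We prove that all its pointlike fields have sharp, Poincar\'e
covariant time-ordered products, unique up to finite renormalization. We then
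determine the obstructions to the MWI for a compact internal symmetry. In four
dimensions there are only two: a closed two-form field modulo exact ones,
visible in the product of two currents, and an invariant cubic form. If the
first vanishes, the MWI holds to all orders for all local interactions, up to
Bardeen's anomaly. The coefficient of this anomaly does not depend on the
interaction, and it vanishes if there is a mass gap. An analogous result is
proved for the energy-momentum tensor.
\end{abstract}

\section{Introduction}

Let $j_X^\mu$, $X\in\fg$, be the conserved currents of an internal symmetry
whose Lie algebra $\fg$ acts on the fields by $\theta_X$. The pertinent Ward
identity is the following condition on the time-ordered products
(``$T$-products''):
\begin{align}\label{eq:MWI}
\del^y_\mu\,T_{n+1}\bigl(B_1(x_1)&\ox\cdots\ox B_n(x_n)\ox j_X^\mu(y)\bigr)=
\nonumber\\
&-i\sum_{l=1}^n\dl(y-x_l)\,
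T_n\bigl(B_1(x_1)\ox\cdots\ox(\theta_XB_l)(x_l)\ox\cdots\ox B_n(x_n)\bigr).
\end{align}
For scalar QED it was established by D\"utsch, Peters and Rehren \cite{DPR21},
for the current, the interaction and suitable submonomials. They proved the
Master Ward Identity of \cite{DB02,DF03}, which has additional terms for
derivative fields, and showed that a finite renormalization converts one
identity into the other. Of the two versions, \eqref{eq:MWI} is the one that
refers neither to a Lagrangian nor to a choice of basic fields. In this paper
we call it the MWI.

The work on the MWI and its anomalies, e.g.\
\cite{DF99,BD08,DPR21,BDFR24,D24}, starts from free fields, and in the
nonperturbative framework of \cite{BDFR23} the unitary MWI is an axiom. But
\eqref{eq:MWI} is meaningful in any quantum field theory, and some of its most
important applications concern strongly coupled ones. Can it be derived from
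general principles, and what can obstruct it?

There are two difficulties. First, it is an old open problem whether the
axioms of quantum field theory imply the existence of $T$-products
\cite{St63,EGS76}. They are usually postulated, or constructed from Schwinger
functions which are given also at coinciding points \cite{EE79}. Second, one
has to cancel unknown, operator-valued Schwinger terms by contact terms, for
any number of factors; see \cite{GJ69} for a formal discussion. The standard
classification of anomalies \cite{BBH00} does not apply, because it rests on a
classical action. Moreover, C\'ordova, Dumitrescu and Intriligator \cite{CDI19}
have argued that conserved currents can violate \eqref{eq:MWI} by
operator-valued terms (``2-group symmetry'').

We solve both problems for theories satisfying the phase space condition from
which Bostelmann derived the operator product expansion \cite{Bo05a,Bo05b}.

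In Sect.~\ref{sec:T} we construct $T$-products of all pointlike fields
(Theorem~\ref{th:T}). Hence the Epstein--Glaser method \cite{EG73} can be used
to perturb any such theory by any of its fields.

In Sect.~\ref{sec:MWI} we state the main result (Theorem~\ref{th:MWI}), and in
Sect.~\ref{sec:proof} we prove it. In $D$ dimensions the MWI can be fulfilled
for all products of all fields as soon as it can be fulfilled for products of
at most $D/2+1$ currents. For $D=4$ the term of \cite{CDI19} and the triangle
anomaly are the only obstructions.

In Sect.~\ref{sec:cubic} we prove that a nonzero triangle anomaly excludes a
mass gap, and we discuss its independence of the renormalization.

In Sect.~\ref{sec:EM} we treat the energy-momentum tensor, that is, the
generally covariant coupling of the theory to a perturbation of the metric.

The scope of these results is as follows. The given theory and its
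$T$-products are treated exactly. Additional interactions, gauge potentials and
metric perturbations enter as formal power series, the last two being external
fields. We consider Bose fields only. The phase space condition is an
assumption. It has been verified for free scalar fields \cite{Bo05a}, and we
do not verify it in an interacting model. Whether $T$-products exist without
any such assumption remains open.

\subsection{Some technical preparations}

Let $\bM$ be Minkowski space of dimension $D\geq3$, let $L$ be the proper
orthochronous Lorentz group, and $\sO_r:=\{x\,|\,|x^0|+|\vec x|<r\}$. A
\emph{theory} consists of the following data.
\begin{itemize}
\item An isotonous and local net $\sO\mapsto\sA(\sO)$ of von Neumann algebras
on a Hilbert space $\sH$, indexed by the open double cones.
\item A continuous unitary representation of the Poincar\'e group under which
the net is covariant. The translations $e^{iPx}$ satisfy the spectrum
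condition. Their invariant vectors are the multiples of a cyclic unit vector
$\Omega$.
\item A continuous unitary representation of a compact Lie group $G$, which
commutes with the Poincar\'e group and leaves $\Omega$ and each $\sA(\sO)$
invariant. $G$ may be trivial or disconnected.
\end{itemize}
The adjoint actions are denoted by $\bt_x$, $\bt_\Lambda$ and $\bt_g$.

Let $R:=(1+P_0)^{-1}$ and $\sH^\infty:=\bigcap_\ell R^\ell\sH$. By $\sQ_\ell$
we mean the Banach space of sesquilinear forms $Q$ on $\sH^\infty$ with
$\|Q\|_\ell:=\|R^\ell QR^\ell\|<\infty$. All forms below lie in some
$\sQ_\ell$, and integrals of forms are weak integrals. By the spectrum
condition, the symmetries act boundedly on each $\sQ_\ell$, and
$\del_\mu Q:=i[P_\mu,Q]$ satisfies $\|\del_\mu Q\|_{\ell+1}\leq2\|Q\|_\ell$.

Let $\sL$ be the $*$-algebra of operators $Y$ on $\sH^\infty$ which have an
adjoint $Y^*$ on $\sH^\infty$, both preserving this domain. If
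$\del_0^mQ\in\sQ_\ell$ for all $m$, then $Q\in\sL$ and
\be\label{eq:smooth}
\|R^{-p}QR^{p+2\ell}\|\leq C_{p,\ell}\sum_{m\leq p+\ell}\|\del_0^mQ\|_\ell
\qquad(p\geq0).
\ee
This follows from
$R^{-q}YR^q=\sum_m\binom qm(\mathrm{ad}\,P_0)^m(Y)\,R^m$ with
$Y=R^\ell QR^\ell$ and $q=p+\ell$.

A form is \emph{localized in $\sO$} if it commutes, as a form, with all
elements of $\sA(\sO)'\cap\sL$. This property is stable under sums, adjoints,
weak limits and products in $\sL$. A form is \emph{pointlike} if it is
localized in every $\sO_r$. The \emph{space of fields} $\sP$ is the real vector
space of Hermitian pointlike forms; $\sP_\bC$ is its complexification. It is
stable under $\del_\mu$, $L$ and $G$. For $B\in\sP$ we write
$B(x):=\bt_x(B)$; the smeared fields $B(f)$ lie in $\sL$ by \eqref{eq:smooth}.

Throughout the paper we assume:
\begin{itemize}
\item[\textbf{(P)}] \emph{For every $N$ there are $\ell$, $C$ and a
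finite-dimensional space $\Phi\subset\sP_\bC\cap\sQ_\ell$ such that}
$$
\dist_\ell(W,\Phi)\leq C\,r^N\|W\|\qquad
\text{\emph{for all} }W\in\sA(\sO_r),\ r\leq1.
$$
\end{itemize}
Here $\dist_\ell$ is the distance in $\sQ_\ell$. Bostelmann's microscopic phase
space condition demands such an approximation by a map of finite rank, without
requiring its values to be pointlike. He proves \cite{Bo05a} that the values
can be taken in the field content of Fredenhagen and Hertel \cite{FH81}. These
fields are, for every $r$, weak limits of elements of $\sA(\sO_r)$, so they are
pointlike in our sense. Hence his condition implies (P).

\section{Existence of the time-ordered product}\label{sec:T}

\subsection{Approximation by pointlike fields}

For free fields, Wick's theorem reduces renormalization to the extension of
numerical distributions. Its role is taken here by Lemma~\ref{lm:approx}. The
truncation argument leading to it is taken from \cite{FH81,Bo05a}.

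\begin{lem}\label{lm:trunc}
Let $Y\in\sL$ be localized in $\sO$, and let $\overline\sO\subset\sO'$ for a
double cone $\sO'$. There are $Y_\lambda\in\sA(\sO')$, $\lambda>0$, such that
for $\Psi\in\sH^\infty$
$$
\|Y_\lambda\|\leq\lambda,\quad\|Y_\lambda\Psi\|\leq\|Y\Psi\|,\quad
\|(Y-Y_\lambda)\Psi\|\leq\lambda^{-1}\|Y^*Y\Psi\|,\quad
\lim_{\lambda\to\infty}Y_\lambda^*\Psi=Y^*\Psi .
$$
In particular, elements of $\sL$ commute if they are localized in double cones
with spacelike separated closures.
\end{lem}

\begin{proof}
Let $W$ be in the commutant of $\sA(\sO')$. Its smooth averages over short time
intervals lie in $\sA(\sO)'\cap\sL$. They commute with $Y$, hence with its
closure $\overline Y$, and they converge strongly to $W$. So $\overline Y$ is
affiliated with $\sA(\sO')$. Put
$Y_\lambda:=\overline Y\,1_{[0,\lambda]}(|\overline Y|)$ and use the spectral
theorem. The last assertion follows by letting $\lambda\to\infty$ in the
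commutation relation of the truncations.
\end{proof}

\begin{lem}\label{lm:approx}
For all $\ell,N\geq1$ there are $\ell'\geq\ell$, $C$ and a bounded projection
$\pi$ of $\sQ_{\ell'}$ onto a finite-dimensional subspace of $\sP_\bC$ such
that
\be\label{eq:approx}
\|Q-\pi Q\|_{\ell'}\leq C\,r^N\|Q\|_\ell
\ee
for all $r\leq1$ and all $Q\in\sQ_\ell$ localized in $\sO_r$.
\end{lem}

\begin{proof}
We may assume $\|Q\|_\ell=1$ and $r\leq1/3$. Let $s:=r^N$, fix
$0\leq h\in\sD((-1,1))$ with $\int h=1$, and put
$Y:=\int dt\,h(t)\,\bt_{(st,\vec0)}(Q)$. Then $\|Q-Y\|_{\ell+1}\leq2s$, and $Y$
is an element of $\sL$ localized in $\sO_{2r}$. By \eqref{eq:smooth},
$$
\|Y^*YR^{4\ell}\|\leq\|Y^*R^{2\ell}\|\,\|R^{-2\ell}YR^{4\ell}\|
\leq Cs^{-4\ell}.
$$
For $\lambda:=s^{-4\ell-1}$, Lemma~\ref{lm:trunc} gives
$Y_\lambda\in\sA(\sO_{3r})$ with $\|Y-Y_\lambda\|_{4\ell}\leq Cs$. Now apply (P)
with the exponent $(4\ell+2)N$. This yields $\Phi$ and $\ell'\geq4\ell$,
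independent of $Q$ and $r$, with
$\dist_{\ell'}(Y_\lambda,\Phi)\leq Cs^{4\ell+2}\lambda=Cs$. Altogether
$\dist_{\ell'}(Q,\Phi)\leq Cs$, so any bounded projection onto $\Phi$ satisfies
\eqref{eq:approx}.
\end{proof}

We note three consequences of the setting.

First, letting $r\to0$ in \eqref{eq:approx} shows that
\emph{$\sP\cap\sQ_\ell$ is finite-dimensional for every $\ell$}. So $\sP$ is a
union of finite-dimensional representations of $G\times L$. They are
continuous, since their matrix elements on $\sH^\infty$ are.

Second, $G$ is compact and $L$ is semisimple, so any such union is a direct sum
of irreducible representations. Thus invariant subspaces have invariant
complements, and an invariant element in the image of an equivariant map has an
invariant preimage. We refer to these facts as \emph{complete reducibility}.

Third,
\be\label{eq:H0}
B\in\sP,\quad\del_\mu B=0\ \ \forall\mu\qquad\Longrightarrow\qquad B\in\bR1 .
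\ee
Indeed, such a $B$ lies in $\sL$, is localized in every double cone, and
satisfies $B\Omega=b\Omega$ for some $b\in\bR$. So the Hermitian operator $B-b$
vanishes on the dense set of vectors $W\Omega$ with
$W\in\bigcup_\sO\sA(\sO)\cap\sL$.

\subsection{Local distributions}

By a \emph{local distribution} in $n$ points we mean a continuous, translation
covariant linear map $T:\sS(\bM^n)\to\sQ_\ell$, for some $\ell$, such that
$T(f)$ is localized in $\sO$ whenever $\supp f\subset\sO^n$.

By covariance, $\del_0$ can be shifted onto $f$. Hence \eqref{eq:smooth} shows
that $T(f)\in\sL$, and that $\|R^{-p}T(f)R^{p+2\ell}\|$ is bounded by a Schwartz
norm of $f$. By the kernel theorem, the operator product of two local
distributions in different variables is again a local distribution.

Let $\xi_l:=x_l-x_n$, and let $\|\cdot\|_{(k)}$ be the Schwartz norm with $k$
derivatives and weight of degree $k$. Every local distribution has a
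\emph{kernel} $t$, defined by
\be\label{eq:kernel}
T(x_1,\dots,x_n)=\bt_{x_n}\bigl(t(\xi)\bigr),\qquad
\|t(f)\|_\ell\leq C\|f\|_{(k)}\quad\text{for some }\ell,k .
\ee
To see this, work in the variables $(\xi,x_n)$ and let $e_K$ be the
exponentially decreasing fundamental solution of $(1-\sum_\mu\del_\mu^2)^K$.
Then
$$
T(f\ox g)=\bigl(1-\textstyle\sum_\mu\del_\mu^2\bigr)^K\,
T\bigl(f\ox(e_K*g)\bigr).
$$
For large $K$ the right-hand side converges in some $\sQ_{\ell}$ as $g\to\dl$,
and the limit is $t(f)$. The form $t(f)$ is localized in $\sO$ whenever
$0\in\sO$ and $\supp f\subset\sO^{n-1}$. Conversely, every $t$ with this
property and the bound \eqref{eq:kernel} defines a local distribution.

If $T$ is supported on the thin diagonal $x_1=\dots=x_n$, then
\be\label{eq:contact}
t(\xi)=\sum_{|a|\leq k}B_a\,\del^a\dl(\xi)\qquad\text{with unique }
B_a\in\sP_\bC\cap\sQ_\ell .
\ee
The $B_a$ are pointlike because they are values of $t$ on test functions of
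arbitrarily small support. We call such a $T$ a \emph{contact term}.

\subsection{The inductive construction}

The axioms (i)--(vi) for a $T$-product are those of causal perturbation theory;
they are listed in Appendix~\ref{app:axioms}.

\begin{thm}\label{th:T}
Every theory satisfying {\rm(P)} has a $T$-product. More precisely, any maps
$T_1,\dots,T_{n-1}$ satisfying the axioms can be supplemented by a map $T_n$
satisfying them. Any two $T$-products are related by a finite renormalization,
$\widehat\nS=\nS\circ Z$.
\end{thm}

\begin{proof}
The last assertion is made precise and proved in Appendix~\ref{app:axioms}. Let
$T_1,\dots,T_{n-1}$ be given, $n\geq2$. Fix $B_1,\dots,B_n\in\sP$, and write
$T(I)$ for the $T$-product of the $B_l(x_l)$ with $l\in I$.

\emph{Off the diagonal.} For nonempty proper subsets $I\subset\{1,\dots,n\}$,
the open cones
\be\label{eq:CI}
C_I:=\{x_l\notin x_m+\overline V_-\ \ \forall l\in I,\ m\notin I\}
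\ee
cover the complement of the thin diagonal. Let $t_I$ be the kernel of
$T(I)T(I^c)$.

Near any configuration, $T(I)$ factorizes into the $T$-products of its clusters
of coinciding points. These are localized in arbitrarily small double cones. By
Lemma~\ref{lm:trunc}, $T(I)$ and $T(J)$ therefore commute wherever the two sets
of points are mutually spacelike. On $C_I\cap C_J$ we have
$$
T(I)T(I^c)=T(I\cap J)\,T(I\setminus J)\,T(J\setminus I)\,T(I^c\cap J^c),
$$
and the two middle factors commute. Hence $t_I=t_J$ there, and the $t_I$ define
a distribution $t^\circ$ on $\bM^{n-1}\setminus\{0\}$. Explicitly,
$t^\circ(f)=\sum_It_I(\chi_If)$, where $(\chi_I)$ is a smooth partition of
unity subordinate to the $C_I$ and homogeneous of degree zero.

\emph{Extension to the diagonal.} Choose $\ell,k\geq1$ such that all $t_I$
satisfy \eqref{eq:kernel}. Let $w\in\sD(\sO_1^{n-1})$ be equal to $1$ near $0$,
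and put $\psi_m(\xi):=w(2^m\xi)-w(2^{m+1}\xi)$ for $m\geq0$. Let $f_{\leq k}$ be
the Taylor polynomial of $f$ of degree $k$ at $0$. By the Leibniz rule,
\be\label{eq:dyadic}
\|t^\circ(\psi_mf)\|_\ell\leq C\,2^{mk}\|f\|_{(k)},\qquad
\bigl\|t^\circ\bigl(\psi_m(f-f_{\leq k})\bigr)\bigr\|_\ell
\leq C\,2^{-m}\|f\|_{(k+1)} .
\ee
The form $t^\circ(\psi_mf)$ is localized in $\sO_{2^{-m}}$. Take $\pi$ and
$\ell'$ from Lemma~\ref{lm:approx} with $N=k+1$, and define
\be\label{eq:ext}
t(f):=t^\circ\bigl((1-w)f\bigr)+\sum_{m=0}^\infty
\Bigl(t^\circ(\psi_mf)-\pi\,t^\circ(\psi_mf_{\leq k})\Bigr).
\ee
The $m$th summand equals
$$
(1-\pi)\,t^\circ(\psi_mf)+\pi\,t^\circ\bigl(\psi_m(f-f_{\leq k})\bigr).
$$
By \eqref{eq:approx} and \eqref{eq:dyadic}, its norm in $\sQ_{\ell'}$ is at most
$C2^{-m}\|f\|_{(k+1)}$. So the series converges, and $t$ satisfies a bound of
the form \eqref{eq:kernel}. If $f$ vanishes near $0$, then $t(f)=t^\circ(f)$.
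Crucially, all subtractions in \eqref{eq:ext} are pointlike. Hence $t(f)$ is
localized in $\sO$ whenever $0\in\sO$ and $\supp f\subset\sO^{n-1}$. Thus $t$ is
the kernel of a local distribution which satisfies Causality.

\emph{Symmetry and Covariance.} Decompose $\sP^{\ox n}$ into finite-dimensional
subspaces $V$ invariant under $S_n\times G\times L$. Consider the linear
families of local extensions of $t^\circ$ labelled by $V$ which satisfy
\eqref{eq:kernel} with fixed, sufficiently large $\ell,k$. They form a nonempty
affine space, of finite dimension by \eqref{eq:contact}. Since $t^\circ$ is
symmetric and covariant, $S_n\times G\times L$ acts on this space by continuous
affine maps. Regard it as an invariant affine hyperplane in a linear
representation. Complete reducibility then gives a fixed point.

\emph{Unitarity.} The series $(\nS(F)^*)^{-1}$ agrees with $\nS(F)$ below order
$n$, and its term of order $n$ is another causal, symmetric and covariant
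extension. The mean of the two extensions satisfies Unitarity to order $n$.
\end{proof}

\begin{remk}\label{rm:int}
For any $B\in\sP$, Bogoliubov's relative $S$-matrices
$\nS(gB)^{-1}\nS(gB+F)$ are now defined to all orders. They satisfy the causal
relations on which the algebraic adiabatic limit \cite{BF00} is based. So they
generate the local net of the theory perturbed by $B$, as formal power series.
\end{remk}

\section{The Master Ward Identity}\label{sec:MWI}

\subsection{Noether currents and gauge transformations}

Let $\fg$ be the Lie algebra of $G$, and let
$\theta_X:=\frac d{dt}\big|_{t=0}\bt_{\exp tX}$ on $\sP$. In
Sects.~\ref{sec:MWI}--\ref{sec:cubic} we assume:
\begin{itemize}
\item[\textbf{(N)}] \emph{There is an injective, $G$-equivariant linear map
$X\mapsto j_X$ from $\fg$ to the conserved Lorentz vector fields with
components in $\sP$, which generates the symmetry. That is, for
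$W\in\sA(\sO)$,}
\be\label{eq:Noether}
\tfrac d{dt}\,\bt_{\exp tX}(W)=i\bigl[\,j^0_X(h\ox v),\,\bt_{\exp tX}(W)\bigr]
\ee
\emph{as forms, whenever $h\in\sD(\bR)$ has integral $1$ and
$v\in\sD(\bR^{D-1})$ equals $1$ on a sufficiently large ball.}
\end{itemize}
By Lemma~\ref{lm:trunc} and dominated convergence in the integrated equation,
\eqref{eq:Noether} holds also for localized elements of $\sL$.

Fix an invariant complement $\sP'$ of the span of the $j^\mu_X$ in $\sP$. An
interaction $F\in\sD(\bM,\bR)\ox\sP$ then decomposes as
$$
F=j(A)+F',\qquad j(A)(x):=j^\mu_{A_\mu(x)},
$$
where $A$ is a $\fg$-valued one-form and $F'$ has values in $\sP'$. For
$\al\in\sD(\bM,\fg)$ we put
\be\label{eq:delta}
\dl_\al F:=\theta_\al F+j(d\al),\qquad\text{that is,}\quad
\dl_\al A=d\al+[\al,A],\quad\dl_\al F'=\theta_\al F'.
\ee
On power series in $F$, $\dl_\al$ acts as the directional derivative. We denote
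by $\ga_\al$ the derivative in the direction $j(d\al)$; it is the part of
$\dl_\al$ which lowers the degree in $F$. From $\theta_Xj_Y=j_{[X,Y]}$ we get
\be\label{eq:comm}
[\dl_\al,\dl_{\al'}]=-\dl_{[\al,\al']}.
\ee
Smearing \eqref{eq:MWI} with $\al(y)$ shows that the MWI, for all $n$ and all
fields, is equivalent to $\dl_\al\nS(F)=0$.

For $D=4$ and a $G$-invariant symmetric trilinear form $\rho$ on $\fg$,
Bardeen's anomaly is
\be\label{eq:Bardeen}
\fa_\rho(\al,A):=\int\rho\bigl(d\al,\,A,\,dA-\tfrac14[A,A]\bigr).
\ee
It satisfies the Wess--Zumino condition \cite{WZ71,ZWZ84}, which in our
conventions reads
\be\label{eq:WZ}
\dl_\al\fa_\rho(\al',A)-\dl_{\al'}\fa_\rho(\al,A)=-\fa_\rho([\al,\al'],A).
\ee

\subsection{The obstructions}

Let $\sfH^p$ be the space of closed, Lorentz covariant $p$-form fields with
components in $\sP$, modulo the differentials of such $(p-1)$-form fields. By
\eqref{eq:H0}, $\sfH^0=\bR$. By Hodge duality, $\sfH^{D-2}$ consists of the
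conserved currents with two antisymmetric indices, modulo the identically
conserved ones. We define
\be
\Ob_n:=\bigl(\Sym^{n+1}\fg^*\ox\sfH^{D-2n}\bigr)^G,\qquad n\geq1 .
\ee
This space is zero for $n>D/2$.

\begin{thm}\label{th:MWI}
Assume {\rm(P)} and {\rm(N)}.
\begin{enumerate}
\item[\rm(a)] Let $T_1,\dots,T_n$ satisfy the axioms and the MWI. There is a
class in $\Ob_n$, depending only on the $T$-products of currents, which vanishes
if and only if $T_{n+1}$ can be chosen to satisfy the axioms and the MWI. If the
axioms and the MWI can be fulfilled for the products of at most $D/2+1$
currents, then they can be fulfilled for all products of all fields.
\item[\rm(b)] The first class, $\kappa\in\Ob_1$, depends only on the theory and
on $j$.
\item[\rm(c)] Let $D=4$ and $\kappa=0$. Then there are a $T$-product and a form
$\rho\in(\Sym^3\fg^*)^G$ such that
\be\label{eq:AMWI}
\dl_\al\nS(F)=i\,\fa_\rho(\al,A)\,\nS(F)
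\ee
for all $\al$ and all interactions $F=j(A)+F'$, to all orders.
\end{enumerate}
\end{thm}

The anomaly in \eqref{eq:AMWI} is a number and does not depend on $F'$. This is
a version of the Adler--Bardeen theorem \cite{AB69} in which the unperturbed
theory is arbitrary. If $G$ has no invariant cubic form, $\kappa$ is the only
obstruction. This applies to $G=O(2)$, that is, to a $U(1)$-symmetry with charge
conjugation as in scalar QED.

\begin{remk}[The unitary MWI]
For $g=e^\al$ let $g\cdot F:=\bt_gF+j(dg\,g^{-1})$. Then
$\frac d{ds}\,e^{s\al}\cdot F=\dl_\al(e^{s\al}\cdot F)$. Integrating in $s$, as
in \cite[Sect.~4.2]{DPR21}, one finds that \eqref{eq:AMWI} is equivalent to
$$
\nS(e^\al\cdot F)=
\exp\Bigl(i\int_0^1ds\ \fa_\rho(\al,e^{s\al}\cdot A)\Bigr)\,\nS(F),
$$
as formal power series in $\al$ and $F$.
\end{remk}

\begin{remk}[The class $\kappa$]
The mechanism behind $\kappa$ is visible already for free fields; cf.\
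\cite{CDI19,Br21}. Take the Wick polynomials in the \emph{derivatives} of three
massless scalar fields in $D=4$, with $U(1)$ acting trivially, and
$$
j^\mu=\del^\mu\phi_1+\epsilon^{\mu\nu\sigma\tau}\,
\del_\nu\phi_1\,\del_\sigma\phi_2\,\del_\tau\phi_3 .
$$
Contraction of $\square\phi_1(y)$ with $j^\nu(x)$ gives, besides a removable
constant term, a violation proportional to $\int d\al\wedge A\wedge\om$ with
$\om=d\phi_2\wedge d\phi_3$. This form has no potential among these Wick
polynomials, since a potential would have two factors and only one derivative.
\end{remk}

\section{Proof of the Master Ward Identity}\label{sec:proof}

We prove Theorem~\ref{th:MWI}. Steps 1 and 2 follow \cite{DF99,DPR21}. The
case-by-case analysis of \cite{DPR21} is not available for an unknown space
$\sP$. It is replaced by Lemma~\ref{lm:coh}, which needs no information about
the field equations.

Let $\fa=0$, or $\fa=\fa_\rho$ if $D=4$, and put
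$$
M_\al(F):=\dl_\al\nS(F)-i\,\fa(\al,A)\,\nS(F).
$$
The part $M^{(m)}$ of degree $m$ in $F$ involves only $T_1,\dots,T_{m+1}$, and
$T_{m+1}$ enters only through $\ga_\al\nS_{m+1}$. Current conservation says
that $M^{(0)}=0$.

Let $n\geq1$, and assume that $T_1,\dots,T_n$ have been chosen with $M^{(m)}=0$
for $m<n$. Take any $T_{n+1}$ provided by Theorem~\ref{th:T}, and define the
anomalous term by
$$
i\,\Dl(\al;F):=M^{(n)}_\al(F).
$$
After polarization in $F$, it is a local distribution in $n+1$ points. It is
$G\times L$-invariant. It is Hermitian, because $\dl_\al(\nS^*\nS)=0$ gives
$M_\al^*\nS+\nS^*M_\al=0$.

\medskip
\textbf{Step 1}: \emph{$\Dl$ is a contact term.} Let $\al_1,F_1$ be supported
in a compact set $K_1$ and $\al_2,F_2$ in a compact set $K_2$, with
$K_1\cap(K_2+\overline V_-)=\emptyset$. Both \eqref{eq:delta} and $\fa$ are
additive for disjoint supports. Hence Causality gives
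$$
M_{\al_1+\al_2}(F_1+F_2)=M_{\al_1}(F_1)\,\nS(F_2)+\nS(F_1)\,M_{\al_2}(F_2).
$$
Consider the terms of degree $n$ which have arguments in both $K_1$ and $K_2$.
On the right-hand side each of them contains a factor $M^{(m)}$ with $m<n$, so
it vanishes. Thus $\Dl$ vanishes on each cone \eqref{eq:CI} in $\bM^{n+1}$.

\medskip
\textbf{Step 2}: \emph{$\Dl(\al;F)=0$ if $\al$ equals a constant $X\in\fg$ near
$\supp F$.} By Step 1 it suffices to check this for one such $\al$. We take
$\al=Xf$ with $f(x)=u(x^0)v(\vec x)$. Here $u=1$ on an interval around $0$
containing all times of $\supp F$ in its interior. The function $v$ equals $1$
on a ball so large that $u\,dv$ is supported spacelike to $\supp F$ and
\eqref{eq:Noether} applies.

Let $h(x^0):=-u'(x^0)$ for $x^0>0$, and $h:=0$ otherwise. Then $\int h=1$ and
$$
df=a+b,\qquad a:=-h\,v\,dx^0 .
$$
The support of $a$ does not meet the past of $\supp F$, and that of $b$ does
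not meet its future. The smeared currents satisfy $j_X(a)+j_X(b)=0$ by
conservation. So Causality gives
$$
\ga_\al\nS_{n+1}(F)=i\,j_X(a)\,\nS_n(F)+i\,\nS_n(F)\,j_X(b)
=-i\bigl[\,j_X^0(h\ox v),\nS_n(F)\bigr].
$$
By Covariance and \eqref{eq:Noether}, the derivative of $\nS_n$ in the
direction $\theta_\al F=\theta_XF$ is
$$
\tfrac d{dt}\big|_{t=0}\,\bt_{\exp tX}\bigl(\nS_n(F)\bigr)
=i\bigl[\,j_X^0(h\ox v),\nS_n(F)\bigr].
$$
These two terms cancel. Finally $\fa(\al,A)=0$, since $d\al=0$ near $\supp A$.

\medskip
\textbf{Step 3}: \emph{The consistency condition.} From \eqref{eq:comm} and
\eqref{eq:WZ} we obtain
$$
\dl_\al M_{\al'}-\dl_{\al'}M_\al=-M_{[\al,\al']}
+i\,\fa(\al,A)\,M_{\al'}-i\,\fa(\al',A)\,M_\al .
$$
By the inductive assumption, the part of degree $n-1$ of this equation is
\be\label{eq:cons}
\ga_\al\Dl(\al';F)=\ga_{\al'}\Dl(\al;F).
\ee

\medskip
\textbf{Step 4}: \emph{Removal of $\Dl$.} By \eqref{eq:contact}, the admissible
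changes of $T_{n+1}$ are precisely $\nS_{n+1}\to\nS_{n+1}-iZ$, where $Z$ is a
Hermitian, invariant contact term of degree $n+1$ in $F$. They change $\Dl$
into $\Dl-\ga_\al Z$.

Decompose $\sP'$ into finite-dimensional invariant subspaces. The operator
$\ga_\al$ preserves the degree in each of the corresponding components of $F'$.
So we may treat each multidegree separately, and then only finitely many
components of $F$ occur. By Steps 1--3, Lemma~\ref{lm:coh} applies. Together
with complete reducibility it yields:
\begin{itemize}
\item Every part of $\Dl$ containing $F'$ can be removed, and this does not
change the $T$-products of currents.
\item The part depending on $A$ alone has a class $[\Dl]\in\Ob_n$, which does
not depend on the choice of $T_{n+1}$. This part can be removed if and only if
$[\Dl]=0$.
\end{itemize}
This proves the first assertion of (a). Since $T_1$ is fixed by the axioms, (b)
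follows.

For the second assertion of (a), we run the induction and use the given
products of currents at the steps $n\leq D/2$. This is possible because the
extension in Theorem~\ref{th:T} is made separately on invariant summands of
$\sP^{\ox(n+1)}$. At these steps the part of $\Dl$ depending on $A$ alone is
zero. At all later steps $\Ob_n=0$.

To prove (c), we start with $\fa=0$. The step $n=1$ can be completed because
$\kappa=0$. At the step $n=2$ we get a class in $\Ob_2=(\Sym^3\fg^*)^G$. By
Lemma~\ref{lm:coh}(c), it is the class of $\int\rho(d\al,A,dA)$ for some
invariant $\rho$. Now replace $\fa=0$ by $\fa_\rho$. This leaves $M^{(0)}$ and
$M^{(1)}$ unchanged and subtracts $\int\rho(d\al,A,dA)$ from $\Dl$. So the step
$n=2$ can be completed. For $n\geq3$ there is no obstruction. $\qed$

\section{The triangle anomaly and the mass spectrum}\label{sec:cubic}

Part (a) of the next theorem is the simplest consequence of 't~Hooft's anomaly
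matching. The idea of inspecting the three-point function at zero momentum is
that of \cite{FSBY81,CG82}.

\begin{thm}\label{th:gap}
Let $D=4$, and let a $T$-product satisfy \eqref{eq:AMWI}.
\begin{enumerate}
\item[\rm(a)] If the spectrum of $P_0$ is contained in $\{0\}\cup[m,\infty)$
for some $m>0$, then $\rho=0$. Hence, in a theory with a mass gap, the MWI can
be fulfilled if and only if $\kappa=0$.
\item[\rm(b)] If $\sfH^1=0$, then $\rho$ is the same for all $T$-products
satisfying an identity of the form \eqref{eq:AMWI}. Hence the MWI can then be
fulfilled if and only if $\kappa=0$ and $\rho=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Fix $X\in\fg$. Let $\tau$ and $\tau_I$ be the vacuum expectation values of
the kernels of $T_3$ and of $T(I)T(I^c)$, for three currents $j_X$. One of the
factors $T(I)$, $T(I^c)$ is a single current, and
$\langle\Omega,j_X^\mu\Omega\rangle=0$ by Lorentz covariance. So only
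intermediate states of energy at least $m$ contribute. Hence the Fourier
transforms $\hat\tau_I$ vanish in a neighbourhood of $0$.

Let $\hat h$ be a test function supported in this neighbourhood and equal to
$1$ near $0$. Then $\tau*h=(\tau-\tau_I)*h$ for every $I$. The tempered
distribution $\tau-\tau_I$ vanishes on $C_I$, so this function decreases
rapidly in every closed subcone of $C_I$. The $C_I$ cover all directions.
Therefore $\tau*h$ decreases rapidly, and $\hat\tau$ is smooth near $0$.

Now insert $\al=Xf$ and $F=j(Xa)$ into \eqref{eq:AMWI}, for a function $f$ and
a one-form $a$. Since $\theta_Xj_X=0$, the terms of degree two give
$$
\ga_\al\langle\Omega,\nS_3(F)\Omega\rangle
=i\,\rho(X,X,X)\int df\wedge a\wedge da .
$$
In momentum space, the left-hand side is $\hat\tau$ contracted with one
momentum, and the right-hand side is a homogeneous quadratic polynomial. So the
equation remains true if $\hat\tau$ is replaced by the linear term of its
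Taylor series at $0$. That term has the permutation symmetry of $\hat\tau$ and
defines a contact term. Thus $\rho(X,X,X)\int df\wedge a\wedge da=\ga_\al Z$
for a real contact term $Z$. By Lemma~\ref{lm:coh}(a) and (c), applied to the
Lie algebra $\bR X$, we get $\rho(X,X,X)=0$. As $X$ is arbitrary, $\rho=0$.

(b) Let $\nS$ and $\widehat\nS$ satisfy \eqref{eq:AMWI} with $\rho$ and
$\hat\rho$, and restrict them to $F=j(A)$. Then
$\widehat\nS_2-\nS_2=i\int z$ is an invariant contact term annihilated by
$\ga_\al$. By Lemma~\ref{lm:coh}(d), we may take for $z$ an equivariant,
$\sP$-valued quadratic polynomial in $dA$ and its derivatives.

Replace $dA$ by the curvature $dA-\frac12[A,A]$, and the derivatives by
covariant ones. The resulting polynomial $\tilde z(A)$ satisfies
$\dl_\al\tilde z=\theta_\al\tilde z$. Hence $j(A)+\tilde z(A)$ transforms
according to \eqref{eq:delta}, and
$\widetilde\nS(A):=\nS\bigl(j(A)+\tilde z(A)\bigr)$ satisfies
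$$
\dl_\al\widetilde\nS=i\int\rho(d\al,A,dA)+O(A^3).
$$
Moreover, $\widetilde\nS$ factorizes causally and agrees with $\widehat\nS$ up
to degree two. So $\widehat\nS_3-\widetilde\nS_3=iZ$ is a contact term, and
$\ga_\al Z=\int(\hat\rho-\rho)(d\al,A,dA)$. Lemma~\ref{lm:coh}(a) and (c) give
$\hat\rho=\rho$.
\end{proof}

\section{The Master Ward Identity for the energy-momentum tensor}\label{sec:EM}

Let $D=4$, let $G$ be trivial, and let $\fp$ be the Lie algebra of Killing
fields of the Minkowski metric $\eta$. Instead of (N) we assume that there is a
symmetric, conserved tensor field $\Theta^{\mu\nu}$ with components in $\sP$
which generates the Poincar\'e group. That is, \eqref{eq:Noether} holds for
small $t$ and all $X\in\fp$, with $j_X^\mu(x):=\Theta^{\mu\nu}(x)X_\nu(x)$.

The interactions are now pairs $(q,F)$, where $q$ is a compactly supported
symmetric tensor field and $F\in\sD(\bM,\bR)\ox\sP$. The Initial Condition
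becomes
\be\label{eq:init-EM}
\nS(q,F)=1+i\,T_1(F)-\tfrac i2\,\Theta^{\mu\nu}(q_{\mu\nu})+\cdots .
\ee
The inductive construction in Theorem~\ref{th:T} applies unchanged, since it
uses only the complete reducibility of the space labelling the arguments.

We regard $g=\eta+q$ as a metric. Since $L$ acts on $\sP$, there is a bundle
with fibre $\sP$ associated with the $g$-orthonormal frames. We trivialize it
by the frame $(\eta^{-1}g)^{-1/2}$ and regard $F$ as a density with values in
it. Push-forward of $(g,F)$ along the flow of a compactly supported vector
field $\al$ defines a variation $\dl_\al$, which is local and is a formal power
series in $q$. It has three evident properties:
\begin{itemize}
\item The $\dl_\al$ close under commutators.
\item The part lowering the degree is
$\ga_\al q_{\mu\nu}=-\del_\mu\al_\nu-\del_\nu\al_\mu$, $\ga_\al F=0$.
\item Where $\al$ is a Killing field, $\dl_\al$ is the linear infinitesimal
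Poincar\'e transformation of $(q,F)$.
\end{itemize}
The identity $\dl_\al\nS=0$ expresses general covariance. For perturbations of
free scalar fields the corresponding question was treated in \cite{HW05}.

Let $\sP_0\subset\sP$ be the subspace of fields with vanishing vacuum
expectation value. The decomposition $\sP=\bR1\oplus\sP_0$ is stable under $L$
and the $\del_\mu$.

\begin{thm}\label{th:EM}
If $\dl_\al\nS(q,0)=0$ can be fulfilled to first order in $q$, then there is a
$T$-product with \eqref{eq:init-EM} such that $\dl_\al\nS(q,F)=0$ holds to all
orders in $q$ and $F$. This is the case if every closed two-form with
components in $\sP_0$, covariant or not, is the differential of a one-form with
components in $\sP_0$.
\end{thm}

\begin{proof}
We repeat Sect.~\ref{sec:proof} with $\fa=0$. We have $M^{(0)}=0$, since
$\Theta$ is symmetric and conserved. Steps 1 and 3 use only that the $\dl_\al$
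are local and close under commutators. In Step 2 we take $\al=Xf$ with
$X\in\fp$. By \eqref{eq:init-EM}, $\ga_\al$ then inserts
$\Theta^{\mu\nu}X_\nu\,\del_\mu f$. So that step holds as written, with
Poincar\'e covariance in place of $G$-covariance.

By Lemma~\ref{lm:coh}, the terms of $\Dl$ containing $F$ can be removed. The
remaining obstruction in degree $n$ is a Lorentz invariant element of
$$
H^{4-2n}\bigl(\Sym^{n+1}\fp^*\bigr)\oplus
H^{4-2n}\bigl(\sP_0\ox\Sym^{n+1}\fp^*\bigr).
$$
It vanishes for $n\geq3$. The translations act nilpotently on
$\Sym^{n+1}\fp^*$, so this module has a finite filtration with trivial
quotients. By the long exact sequences, $H^p(\sP_0)=0$ therefore implies
$H^p(\sP_0\ox\Sym^{n+1}\fp^*)=0$.

Let $n=2$. The second summand vanishes by \eqref{eq:H0}. An invariant element
of the first is a cubic polynomial on $\fp$ invariant under the adjoint action.
Write $X(x)=a+\lambda x$. A translation by $b$ changes $a$ by $\pm\lambda b$,
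and $\lambda\in\mathfrak{so}(1,3)$ is generically invertible. So the polynomial
depends on $\lambda$ only. Since $\mathfrak{so}(1,3)$ has no invariant cubic
polynomial, it is zero. This proves the first assertion.

Let $n=1$. Under the hypothesis $H^2(\sP_0)=0$, the second summand vanishes.
The first has no invariant element. Indeed, two-forms transform as
$(1,0)\oplus(0,1)$, whereas the only constituents of $\Sym^2\fp^*$ with integer
labels are $(0,0)$, $(1,1)$, $(2,0)$ and $(0,2)$.
\end{proof}

\appendix

\section{Axioms for the time-ordered product and finite renormalizations}
\label{app:axioms}

A \emph{$T$-product} is a sequence of maps $T_n$ from $\sP^{\ox n}$ to the
local distributions in $n$ points. For $F=\sum_af_a\ox B_a$ in
$\sD(\bM,\bR)\ox\sP$, the operator $T_n(F^{\ox n})$ is defined by smearing, and
the $S$-matrix is the formal series
$$
\nS(F):=1+\sum_{n\geq1}\nS_n(F),\qquad\nS_n(F):=\frac{i^n}{n!}\,T_n(F^{\ox n}).
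$$
We require:
\begin{enumerate}
\item[(i)] \textbf{Linearity}: $T_n$ is real linear.
\item[(ii)] \textbf{Initial Condition}: $T_1\bigl(B(x)\bigr)=B(x)$.
\item[(iii)] \textbf{Symmetry}: $T_n$ is invariant under permutations of the
pairs $(B_l,x_l)$.
\item[(iv)] \textbf{Causality}: $T_n=T(I)\,T(I^c)$ on the cone $C_I$ of
\eqref{eq:CI}.
\item[(v)] \textbf{Covariance}: for $\Lambda\in L$ and $g\in G$,
$$
\bt_\Lambda\bt_g\,T_n\bigl(\ox_lB_l(x_l)\bigr)
=T_n\bigl(\ox_l(\bt_\Lambda\bt_gB_l)(\Lambda x_l)\bigr).
$$
\item[(vi)] \textbf{Unitarity}: $\nS(F)^*=\nS(F)^{-1}$.
\end{enumerate}
Temperedness, translation covariance and polynomial energy bounds are contained
in the notion of a local distribution. As for the product $\widehat T$ of
\cite{DPR21}, we do not require that $T_n$ commutes with derivatives. That
would contradict \eqref{eq:MWI} as soon as $\theta_X\neq0$, because
$\del_\mu j_X^\mu$ is the zero element of $\sP$.

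A \emph{finite renormalization} is a formal series
$Z(F)=F+\sum_{n\geq2}Z_n(F)$ with values in $\sD(\bM,\bR)\ox\sP$. Here
$Z_n(F)(x)$ is $G\times L$-equivariant, and on each finite-dimensional subspace
of $\sP$ it is a homogeneous polynomial of degree $n$ in $F(x)$ and its
derivatives, with constant coefficients. Such a $Z$ does not enlarge supports
and is additive for disjoint supports. Hence $\nS\circ Z$ satisfies the axioms
if $\nS$ does.

The last assertion of Theorem~\ref{th:T} now follows by the argument of
\cite{PS16}. If $\nS$ and $\widehat\nS$ agree below order $n$, then
$-i(\widehat\nS_n-\nS_n)$ is a Hermitian, invariant contact term. By
\eqref{eq:contact} it equals $T_1\circ Z_n$ for some $Z_n$ as above. Then
$\nS\circ(\mathrm{id}+Z_n)$ agrees with $\widehat\nS$ to order $n$. The
composition of these maps stabilizes in each order. The resulting $Z$ is not
unique, since $T_1$ has a kernel.

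\section{Cohomology of contact terms}\label{app:coh}

We use descent equations, as is standard for Lagrangian theories
\cite{ZWZ84,BBH00}. The differences are that the coefficients lie in an
arbitrary module $\sP$, and that the global symmetries are divided out from the
start.

Let $\sfJ:=\bR[\del_0,\dots,\del_{D-1}]$. For a $\sfJ$-module $N$, let $H^p(N)$
be the cohomology of $d=dx^\mu\del_\mu$ on the forms with components in $N$. On
tensor products, $\del_\mu$ acts by the Leibniz rule. The module $N\ox\sfJ$ is
free on $N\ox1$, as one sees by induction on the degree in the second factor.
So exactness of the Koszul complex gives
\be\label{eq:Poincare}
H^p(N\ox\sfJ)=0\quad(p<D),\qquad H^D(N\ox\sfJ)\cong N .
\ee
The second isomorphism is integration by parts. A $D$-form with components in
$\sP\ox\sfJ^{\ox(n+1)}$ defines by integration a contact term in $n+1$ test
functions. Under \eqref{eq:Poincare}, its class corresponds to the coefficients
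$B_a$ in \eqref{eq:contact}, up to signs. Hence it is determined by that
contact term.

Let $E$ be the free $\sfJ$-module spanned by the components of the parameter
$\al$ and their derivatives. Let $E^+\subset E$ be the submodule generated by
the components of $\ga_\al A$ in Sect.~\ref{sec:MWI}, or of $\ga_\al q$ in
Sect.~\ref{sec:EM}. Put $\fk:=\fg$ or $\fk:=\fp$, respectively. In the first
case $E^+$ is spanned by all derivatives of positive order. In the second it is
spanned by $\del_\mu\al_\nu+\del_\nu\al_\mu$ and all derivatives of order at
least two. In both cases $E^+$ is the annihilator of the jets of the elements
of $\fk$ at a point, so $E/E^+=\fk^*$. The components of $F'$ (of $F$ in
Sect.~\ref{sec:EM}) are called \emph{spectators}; we consider finitely many of
them. All contact terms in the following lemma are Hermitian.

\begin{lem}\label{lm:coh}
Let $\Dl$ be a contact term which is linear in $\al$ and homogeneous of degree
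$n\geq1$ in the interaction. Assume that it satisfies \eqref{eq:cons}, and that
it vanishes if $\al$ agrees with an element of $\fk$ near the support of the
interaction.
\begin{enumerate}
\item[\rm(a)] There is a class $[\Dl]\in H^{D-2n}(\sP\ox\Sym^{n+1}\fk^*)$,
linear and equivariant in $\Dl$, which vanishes if and only if
$\Dl=\ga_\al Z$ for a contact term $Z$.
\item[\rm(b)] $[\Dl]=0$ if every term of $\Dl$ contains a spectator.
\item[\rm(c)] Let $\fk=\fg$, and let $\om_{a_0\dots a_n}$ be closed
$(D-2n)$-forms with components in $\sP$, symmetric in the Lie algebra indices.
Then
$$
\int d\al^{a_0}\wedge A^{a_1}\wedge dA^{a_2}\wedge\cdots\wedge dA^{a_n}
\wedge\om_{a_0\dots a_n}
$$
satisfies the assumptions, and its class is $[\om]$ up to a sign depending only
on $n$ and $D$.
\item[\rm(d)] Let $\fk=\fg$, $D=4$ and $\sfH^1=0$. Then every invariant contact
term $Z$ which is quadratic in $A$ and satisfies $\ga_\al Z=0$ is the integral
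of an equivariant, $\sP$-valued polynomial in $dA$ and its derivatives.
\end{enumerate}
\end{lem}

For $\fk=\fg$, the $\del_\mu$ act trivially on $\fk^*$. So the
$G\times L$-invariant part of the space in (a) is $\Ob_n$.

\begin{proof}
Replace $\al$ by an anticommuting parameter $c$. Consider the $\sP$-valued
polynomials of total degree $n+1$ in the jets of the interaction and in the
variables $E^+$. Let $C^{m,p}$ be the space of $p$-forms whose components are
such polynomials, of degree $m$ in $c$. The odd derivation $\ga$ raises $m$ by
one, and $\ga^2=d^2=\ga d+d\ga=0$. We need three facts.

\smallskip
(1) \emph{$\ga$ is exact in degrees $m\geq1$.} Indeed, $\ga$ maps the linear
span of the jets of the interaction onto $E^+$. Choose a complement of its
kernel. Then $\ga$ becomes the polynomial de Rham differential in the variables
of this complement. For the same reason, the $\ga$-closed elements with $m=0$
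are the polynomials in the kernel. For a gauge potential, the kernel is spanned
by the jets of $dA$.

\smallskip
(2) \emph{For $m\leq n$, $d$ is exact in degrees $p<D$, and a $D$-form with
vanishing integral is exact.} Here every monomial contains a jet of the
interaction. So the complex is a direct summand of a sum of complexes belonging
to modules $N\ox\sfJ$, where $N$ is a submodule of a sum of copies of
$\sP\ox\sfJ^{\ox n}$. Apply \eqref{eq:Poincare} and the remark following it.

\smallskip
(3) \emph{For $m=n+1$, the $d$-cohomology in degree $p<D$ is
$H^{p-n-1}(\sP\ox\Sym^{n+1}\fk^*)$. For $p=D$ the same holds for the classes
with vanishing integral.} To see this, consider the exact sequence
$$
0\to N\ox E^+\to N\ox E\to N\ox\fk^*\to0 .
$$
By \eqref{eq:Poincare}, its connecting map
$H^{p-1}(N\ox\fk^*)\to H^p(N\ox E^+)$ is bijective for $p<D$. For $p=D$ it is
injective, and its image is the kernel of the map to $H^D(N\ox E)$. For
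$N=\sP\ox(E^+)^{\ox n}$, this kernel consists of the classes with vanishing
integral. Apply this successively to the $n+1$ factors of
$\sP\ox(E^+)^{\ox(n+1)}$. If the $c^a\in E$ lift a basis of $\fk^*$, and $-e^a$
is the $E^+$-component of $dc^a$, the composite map is
$$
\om\longmapsto\pm\,e^{a_0}\cdots e^{a_n}\,\om_{a_0\dots a_n}.
$$
The $e^a$ are even. So the part antisymmetric in the factors $E^+$ corresponds
to symmetric $\om$, which proves (3).

\smallskip
(a) Polarize $\Dl$ and integrate by parts until the last interaction is not
differentiated. This representation is unique. Since $\Dl$ vanishes on $\fk$,
the parameter occurs in it only through $E^+$. Hence $\Dl=\int a_1$ with
$a_1\in C^{1,D}$. By \eqref{eq:cons}, $\ga a_1$ has vanishing integral. By (2)
we find successively $a_m\in C^{m,D+1-m}$ with $\ga a_{m-1}+da_m=0$, for
$2\leq m\leq n$; forms of negative degree are zero. So $a:=a_1+\dots+a_n$
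satisfies
$$
(\ga+d)\,a=u,\qquad u:=\ga a_n\in C^{n+1,D+1-n}.
$$
The form $u$ is closed, and for $n=1$ it has vanishing integral. We define
$[\Dl]$ as the class corresponding to $u$ under (3).

Suppose that $\Dl=\ga\int z_0$. By (2), $a_1=\ga z_0+dz_1$. Subtract
$(\ga+d)(z_0+z_1)$ from $a$; this does not change $u$. As long as the lowest
remaining component has $m\leq n$, it is $d$-closed, and by (2) it can be
removed in the same way. We end with $u=da'$ for some $a'\in C^{n+1,D-n}$, so
$[\Dl]=0$. The case $\Dl=0$ shows that $[\Dl]$ is independent of all choices.
Linearity and equivariance follow.

Conversely, let $u=-da_{n+1}$. Then $a+a_{n+1}$ is $(\ga+d)$-closed, and all
its components have $m\geq1$. Its highest component is $\ga$-closed, so by (1)
it can be removed by subtracting a $(\ga+d)$-exact term. Continuing downwards,
we arrive at $a_1=\ga z_0+dz_1$. Hence $\Dl=\ga\int z_0$.

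\smallskip
(b) Both differentials preserve the degree in the spectators, and
$C^{n+1,p}$ contains no spectators. So we can achieve $u=0$.

\smallskip
(c) Here $e=-dc=\ga A$. Suppressing the Lie algebra indices, put
$$
a:=\sum_{m=0}^nA\,e^m\,(-dA)^{n-m}\,\om .
$$
The term $m=0$ is a $(D+1)$-form and vanishes. The term $m=1$ is the given
integrand, up to sign. We have $(\ga+d)A=e+dA$, and $e$, $dA$ and $\om$ are
$(\ga+d)$-closed. So the sum telescopes:
$$
(\ga+d)\,a=\bigl(e^{n+1}-(-dA)^{n+1}\bigr)\,\om=e^{n+1}\om .
$$
This gives \eqref{eq:cons} and the asserted class. Vanishing for constant $\al$
is evident.

\smallskip
(d) We use the complex with $n=1$. By complete reducibility, (1)--(3) hold also
for its invariant part. Write $Z=\int z_0$. By (2), $\ga z_0+dz_1=0$ for some
$z_1$. The form $\ga z_1\in C^{2,3}$ is closed. By (3) its class lies in
$(\Sym^2\fg^*\ox\sfH^1)^G=0$. So $\ga z_1+dz_2=0$ for some $z_2$, and
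$z_0+z_1+z_2$ is $(\ga+d)$-closed. By (1) we can remove $z_2$ and then $z_1$,
changing $z_0$ only by an exact form. Then $\ga z_0=0$, and the last part of
(1) gives the assertion.
\end{proof}

\end{document}
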